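# A short proof that the coordinate-wise median is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia proved that, for at least three agents in any Euclidean space, the coordinate-wise median has the best approximation ratio among deterministic anonymous strategyproof facility-location mechanisms. We give a short, self-contained proof using Baire's theorem, compactness and basic convexity. The proof also removes the bounded-influence hypothesis from Jia's rigidity theorem. A further short argument recovers the large-population theorem for mechanisms that need not be anonymous.

## 1. Introduction

Let $E=\mathbb R^d$, with Euclidean norm $|\cdot|$. A *mechanism* for $n$ agents is any map $f:E^n\to E$; no continuity is assumed. It is

- *strategyproof* if $|x_i-f(x)|\le |x_i-f(a,x_{-i})|$ for all $x$, $i$ and $a$;
- *anonymous* if it is invariant under permutations of the reports;
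- *equivariant* if $f(x+v)=f(x)+v$ for all $v\in E$, where $x+v=(x_1+v,\dots,x_n+v)$.

The social cost is $\operatorname{SC}(x,y)=\sum_i|x_i-y|$. The *approximation ratio* $\operatorname{AR}(f)$ is the least $R$ such that $\operatorname{SC}(x,f(x))\le R\operatorname{SC}(x,z)$ for all $x,z$. It is infinite if there is no such $R$.

Given an orthonormal basis $\mathcal B$ and ranks $k\in\{1,\dots,n\}^d$, the *order-statistic rule* $Q_{\mathcal B,k}$ selects the $k_j$-th smallest reported value in coordinate $j$. It is anonymous and equivariant. With the other reports fixed, it projects an agent's report onto a box, so it is strategyproof. These boxes are bounded exactly when $2\le k_j\le n-1$ for all $j$.

The *coordinate-wise median* has $k_j=\lceil n/2\rceil$ for all $j$. Its ratio $R_{n,d}$ does not depend on $\mathcal B$.

**Theorem 1 (median optimality).** *For all $n\ge3$ and $d\ge1$, every anonymous strategyproof mechanism has ratio at least $R_{n,d}$.*

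**Theorem 2 (rigidity).** *For all $n\ge3$ and $d\ge1$, the anonymous equivariant strategyproof mechanisms are exactly the order-statistic rules.*

**Theorem 3 (large populations).** *Let $a_{n,d}$ be the infimum of $\operatorname{AR}(f)$ over all strategyproof mechanisms for $n$ agents, anonymous or not. Then $\lim_{n\to\infty}a_{n,d}=\sup_{m\ge2}R_{m,d}$.*

### Previous results

Anonymous strategyproof mechanisms were characterized on the line by Moulin [Mou]. In the plane they were characterized under continuity by Kim and Roush [KR], and under unanimity by Peters, van der Stel and Storcken [PSS]. Goel and Hann-Caruthers [GH] proved Theorem 1 for $d=2$ and odd $n$. Lin [L2] removed anonymity in the plane for all $n\ge3$. Gravin and Jia [GJ] showed that $\sup_{n,d}R_{n,d}=\sqrt{6\sqrt3-8}$.

In general dimension, Theorems 1 and 3 are due to Jia [J, Theorems 8.5 and 9.3]. Jia also proved Theorem 2 for unanimous mechanisms with *bounded individual influence*, meaning that one agent can reach only a bounded set of outcomes when the other reports are fixed [J, Theorem 7.3]. To our knowledge, these are the only earlier proofs for $d\ge3$.

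### What is new

Our main contribution is a simpler proof of these theorems at full strength. We keep Jia's outline: make the mechanism equivariant, classify it, and compare it with the median by reflections. We replace all the long steps.

1. **Equivariance.** Jia first proves an automatic-continuity theorem, using distributional derivatives and matrix-valued measures, and then normalizes using derivative estimates. We zoom in at a Baire-generic point (Section 3). The general continuity theorem is not needed, and we do not reprove it.
2. **Rigidity.** Jia uses an absorbing reduction, median algebras, a straightening theorem, a boundary analysis, rank lifting, and induction on both $n$ and $d$. We send one agent to infinity and induct on $n$ alone (Section 4).
3. **Large populations.** Jia uses smoothing, Fisher information, a logarithmic Sobolev inequality and a Talagrand-type influence inequality. We use the bounded-differences inequality (Section 6).

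Theorem 2 is also stronger than the earlier statement. Removing bounded individual influence is among the directions proposed in [J, Section 10].

Several short arguments are borrowed; we credit and prove them where they occur. The proof of Theorem 1 occupies Sections 2–5 and assumes no result from the facility-location literature.

## 2. Menus

Let $f$ be strategyproof. Given a set $S$ of agents and reports $z$ of the others, the *menu* $C_S(z)$ is the set of outcomes that $S$ can produce. We write $(a^S,z)$ for the profile in which every member of $S$ reports $a$. Parts (a) and (b) below are standard; see [BLL] for the method of menus, or option sets.

**Lemma 4.**

(a) *The point $f(a^S,z)$ is a nearest point of $C_S(z)$ to $a$. Hence $C_S(z)$ is closed, and $y\in C_S(z)$ if and only if $f(y^S,z)=y$.*

(b) *If some agents all move by the same vector $v$, the outcome moves by a vector $w$ with $\langle v,w\rangle\ge0$.*

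(c) *If $f(a^S,z)=y$ and $|b-\frac{a+y}2|\le\varepsilon$, then $|f(b^S,z)-y|\le4\varepsilon$.*

(d) *If $u\in E^n$, $f(y+2u)=y$, and $|x_i-y-u_i|\le\varepsilon$ for all $i$, then $|f(x)-y|\le2\cdot3^n\varepsilon$.*

*Proof.* Change the reports of $S$ from $a$ to arbitrary values, one at a time. No step brings the outcome closer to $a$. This proves (a).

Let $y=f(a^S,z)$ and $y+w=f(b^S,z)$. Applying (a) at $a$ and at $b$ gives
$$2\langle a-y,w\rangle\le|w|^2\le2\langle b-y,w\rangle .$$
Thus $\langle b-a,w\rangle\ge0$, and moving one agent at a time proves (b). Under the hypothesis of (c), the same inequalities give
$$|w|^2\le\langle a-y,w\rangle+2\varepsilon|w|\le\tfrac12|w|^2+2\varepsilon|w|,$$
which proves (c).

For (d), change the reports from $y+2u_i$ to $x_i$ one at a time. If the current outcome is within $\delta$ of $y$, then by (c) the next is within $\delta+4(\varepsilon+\delta/2)=3\delta+4\varepsilon$. Start from $\delta=0$ and iterate $n$ times. ∎

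**Lemma 5.** *If $C_S(z)+v\subseteq C_S(z+v)$ for all $v\in E$, then $C_S(z)$ is convex. In particular, all menus of an equivariant strategyproof mechanism are convex.*

*Proof.* Let $b\notin C_S(z)$. Put $p=f(b^S,z)$ and $a=(b+p)/2$. By Lemma 4(c), $f(a^S,z)=p$.

Take any $y\in C_S(z)$ and put $v=a-y$. Then $a\in C_S(z+v)$, so $f(a^S,z+v)=a$. Lemma 4(b) gives $\langle a-y,a-p\rangle\ge0$. On the other hand, $\langle a-b,a-p\rangle=-|a-p|^2<0$. So every point outside the menu is separated from it by a halfspace. ∎

## 3. Making a mechanism equivariant

**Proposition 6.** *If $f$ is strategyproof and $\operatorname{AR}(f)\le R<\infty$, there is an equivariant strategyproof $g$ for the same agents with $\operatorname{AR}(g)\le R$. If $f$ is anonymous, $g$ can be taken anonymous.*

*Proof.* Call $u\in E^n$ *$k$-sparse* if at most $k$ of the vectors $u_i$ are nonzero. Call $f$ *$k$-equivariant* if, for each $k$-sparse $u$, the equation $f(y+u)=y$ holds for all $y$ as soon as it holds for one.

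A finite ratio forces $f(y,\dots,y)=y$, so $f$ is $0$-equivariant. An $n$-equivariant mechanism is equivariant. It therefore suffices to turn a $k$-equivariant $f$, with $k<n$, into a $(k+1)$-equivariant $g$ while keeping the other properties. Below, *sparse* means $(k+1)$-sparse.

**Step 1: coalitions of size at least $n-k$ have convex menus.** If $y\in C_S(z)$, then $f(y^S,z)=y$, and this profile differs from $(y,\dots,y)$ by a $k$-sparse vector. Hence $y+v\in C_S(z+v)$ for all $v$. Apply Lemma 5.

**Step 2: if $u$ is sparse and $f(y+u)=y$, then $f(y+tu)=y$ for all $t>0$.** It suffices to rescale one nonzero entry $u_i$. At the profile $y+u$, let $M$ be the menu of agent $i$, and let $S=\{l:u_l=0\}$. We claim that $[y,q]\subseteq M$ for every $q\in M$. The argument for this claim follows [J, Lemma B.2], which builds on [PSS].

For $0\le s\le1$, put $a_s=y+s(q-y)$, and let $b_s$ be the outcome when agent $i$ changes its report to $a_s$. By Step 1, the menu of $S\cup\{i\}$ is convex, so it contains $a_s$. Thus, when $i$ reports $a_s$, the members of $S$ can obtain $a_s$ by reporting it too.

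They actually report $y$, so Lemma 4(a) gives $|b_s-y|\le|a_s-y|$. (If $S$ is empty, then $b_s=a_s$.) It follows that $\langle a_s-b_s,q-y\rangle\ge0$. For $\delta(s)=\operatorname{dist}(a_s,M)^2=|a_s-b_s|^2$ and $0\le h\le s$, we obtain
$$\delta(s-h)\le|a_s-h(q-y)-b_s|^2\le\delta(s)+h^2|q-y|^2 .$$
Since $\delta(1)=0$, going from $1$ to $s$ in $m$ equal steps gives $\delta(s)\le|q-y|^2/m$. Hence $\delta\equiv0$, proving the claim.

Now $y$ is a nearest point of $M$ to $y+u_i$, so the claim gives $\langle u_i,q-y\rangle\le0$ for all $q\in M$. Therefore $y$ is the unique nearest point of $M$ to $y+tu_i$, and the outcome remains $y$.

**Step 3: zoom in at a generic point.** For each $U$ in a countable base of open sets of $E^n$, let $F_U$ be the closure of
$$\{y\in E:\ f(y+u)=y\text{ for some sparse }u\in U\}.$$
The boundary of a closed set is nowhere dense. By Baire's theorem, some point $p$ lies on none of the boundaries $\partial F_U$. (This is the usual generic-continuity argument; compare [F].)

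For $t=1,\frac12,\frac13,\dots$, define
$$f_t(x)=\frac{f(p+tx)-p}{t}.$$
Each $f_t$ is strategyproof, has ratio at most $R$, and is anonymous if $f$ is. The ratio bound keeps $f_t(x)$ bounded for each $x$. Let $g$ be the pointwise limit along a free ultrafilter, and take all limits in $t$ along that ultrafilter. Then $g$ inherits these three properties.

Suppose that $g(y+u)=y$ with $u$ sparse, and let $w\in E$. We must show that $g(w+u)=w$. Fix $\varepsilon>0$ and a basic open set $U\ni u$ whose members are within $\varepsilon$ of $u$ in every entry.

Put $y_t=f_t(y+u)$, so that $y_t\to y$. By Lemma 4(a), the agents with $u_i=0$ can switch to $y_t$ without changing the outcome. This gives sparse vectors $u^t\to u$ with $f_t(y_t+u^t)=y_t$. By Step 2,
$$f(p+ty_t+u^t)=p+ty_t .$$
Hence $p\in F_U$. By its choice, $p$ is then an interior point of $F_U$.

Consequently $p+tw\in F_U$ for all small $t$. For each such $t$, there are a point $w'$ within $\varepsilon$ of $w$ and a sparse $u'\in U$ with $f(p+tw'+u')=p+tw'$. Step 2 turns this into $f_t(w'+2u')=w'$. Every entry of $w+u$ is within $2\varepsilon$ of the corresponding entry of $w'+u'$, so Lemma 4(d) gives
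$$|f_t(w+u)-w|\le(4\cdot3^n+1)\varepsilon .$$
Take the limit in $t$, and then let $\varepsilon\to0$. ∎

## 4. Rigidity

In this section a *rule* is an anonymous equivariant strategyproof mechanism.

For a closed convex cone $K$, write $K^*=\{a:\langle a,b\rangle\ge0\text{ for all }b\in K\}$. Call $K$ *self-dual* if $K=K^*$. We use the following standard facts [R, Mor].

- $K^{**}=K$. An interior point of $K^*$ has positive inner product with every nonzero point of $K$.
- If $K\subseteq K^*$, then $K$ contains no line. Hence $K^*$ has nonempty interior, and $K$ is generated by its extreme rays.
- If one self-dual cone contains another, they are equal.
- (Moreau decomposition.) If $K$ is self-dual, every vector equals $a-b$ for some orthogonal $a,b\in K$.

### 4.1 Zero sets and links

Let $f$ be a rule for $n\ge2$ agents, and let $M(u)$ be one agent's menu against $u\in E^{n-1}$. By Lemmas 4 and 5, $f(\cdot,u)$ is the projection onto the closed convex set $M(u)$. In particular, $f$ is $1$-Lipschitz in each report.

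The *zero set* $Z=f^{-1}(0)$ is closed and invariant under permutations. It has three basic properties.

- **(Z1)** $f(x)=y$ if and only if $x-y\in Z$. Thus two rules with nested zero sets are equal.
- **(Z2)** $(c,u-y)\in Z$ if and only if $y$ maximizes $\langle c,\cdot\rangle$ over $M(u)$. Indeed, both statements say that $y+c$ projects to $y$. In particular, $y\in M(u)$ if and only if $(0,u-y)\in Z$.
- **(Z3)** By (Z2), each set $\{c:(c,u)\in Z\}$ is empty or a closed convex cone. So any entry of a profile in $Z$ may be multiplied by any nonnegative number, including zero.

For $1\le r<n$, put $A_r=\{a:(a^r,0^{n-r})\in Z\}$, where exponents denote repetition. The menu of $r$ agents against zero reports is $-A_{n-r}$, so these sets are closed convex cones. A point projects to $0$ on $-A_{n-r}$ exactly when it lies in $A_{n-r}^*$. As in [J, Lemma 6.4], we get
$$A_r=A_{n-r}^* .\tag{1}$$
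If $r\le n/2$, then $A_{n-r}\subseteq A_r$ by (Z3), so $A_r$ has nonempty interior. We write $A=A_1$.

**Two agents.** For $n=2$, the cone $A$ is self-dual by (1), and $M(b)=b-A$. By (Z2), $(a,b)\in Z$ means that $b\in A$ and $\langle a,b\rangle\le\langle a,l\rangle$ for all $l\in A$. Therefore
$$Z=\{(a,b):a,b\in A,\ a\perp b\}.\tag{2}$$

The *link* of $c\in E$ is $Z_c=\{u\in E^{n-1}:(c,u)\in Z\}$. Call $c$ *generic* if $Z_c$ is the zero set of a rule for $n-1$ agents.

**Lemma 7.** *Let $n\ge3$.*

(a) *Almost every $c\in A$ is generic.*

(b) *A rule is determined by its cone $A$ and its links at a dense set of points of $A$.*

*Proof.* Let $s_u(c)=\sup_{y\in M(u)}\langle c,y\rangle$ be the support function of $M(u)$. Since $f$ is Lipschitz, $M(u)$ is at finite Hausdorff distance from $M(0)=-A^*$. Hence $s_u=+\infty$ outside $A$, and the supremum is attained for every $c\in\operatorname{int}A$.

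(a) The convex function $s_u$ is differentiable almost everywhere in $\operatorname{int}A$. At such a point the maximizer is unique, because every maximizer is a subgradient. So almost every $c\in\operatorname{int}A$ has a unique maximizer on $M(u)$ for every rational $u$. (A similar choice of direction appears in [J, Appendix A].) Fix such a $c$.

We send one agent to infinity in direction $c$. For any $u$, let $y_t=f(tc,u)$, and let $y$ maximize $\langle c,\cdot\rangle$ over $M(u)$. The inequality $|tc-y_t|\le|tc-y|$ reads
$$|y_t|^2+2t\langle c,y-y_t\rangle\le|y|^2 .$$
Thus $y_t$ stays bounded as $t\to\infty$, and all its cluster points are maximizers. In particular it converges when $u$ is rational. The maps $f(tc,\cdot)$ are uniformly Lipschitz, so
$$g(u)=\lim_{t\to\infty}f(tc,u)$$
exists for every $u$. The map $g$ is continuous, anonymous and strategyproof.

For rational $u$ and any $v\in E$, the unique maximizer on $M(u+v)=M(u)+v$ is $g(u)+v$. By continuity, $g$ is equivariant. Finally, $g(u)=0$ implies $(c,u)\in Z$ by (Z2), and the converse follows from (Z3).

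(b) By (Z2), the link $Z_c$ determines $s_u(c)$ when $c\in\operatorname{int}A$. The function $s_u$ is convex and lower semicontinuous. Its values on a dense set therefore determine it on $\operatorname{int}A$ by continuity, and on $\partial A$ by limits along segments. A closed convex set is determined by its support function, so all the menus $M(u)$ are determined. ∎

### 4.2 The zero sets of order-statistic rules

A *frame* is a set $D=\{\pm e_1,\dots,\pm e_d\}$ with $e_1,\dots,e_d$ orthonormal. For $a\in E$, define $\chi_a:D\to\{0,1\}$ by setting $\chi_a(e)=1$ exactly when $\langle a,e\rangle>0$. For $\mu:D\to\mathbb Z$, put
$$Z(\mu)=\Big\{x:\sum_i\chi_{x_i}\le\mu\Big\},$$
with the number of agents understood from context. The link of $c$ in $Z(\mu)$ is $Z(\mu-\chi_c)$.

Call $\mu$ a *quota for $m$ agents* if $\mu\ge0$ and $\mu(e)+\mu(-e)=m-1$ for all $e\in D$. Then $Z(\mu)\subseteq E^m$ is the zero set of the order-statistic rule with ranks $k_j=\mu(-e_j)+1$. The cone $A$ of this rule is $\{a:\chi_a\le\mu\}$.

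For $m\ge2$, an order-statistic rule determines its frame, and hence its quota. Indeed, for almost every $u$, the menu $M(u)$ is a box with nonempty interior and with a facet perpendicular to each axis.

### 4.3 Proof of Theorem 2 for three agents

Let $n=3$ and put $P=A_2=A^*\subseteq A$. Write $a\sim c$ if $(a,c,0)\in Z$, and let $L(c)=\{a:a\sim c\}$. The relation $\sim$ is symmetric. Each $L(c)$ is empty or a closed convex cone contained in $A$. By (2), for generic $c$,
$$L(c)\text{ is self-dual},\qquad Z_c=\{(a,b):a,b\in L(c),\ a\perp b\}.\tag{3}$$
Since $b\sim b'$ means that $0\in M(b,b')$, property (Z2) gives
$$b\sim b'\ \text{ and }\ (c,\,b-y,\,b'-y)\in Z\quad\Longrightarrow\quad\langle c,y\rangle\ge0.\tag{4}$$

Let $V=\operatorname{span}P$. We will find a basis in which $f$ takes minima on $V$ and medians on $V^\perp$.

**Step 1: $A=P+V^\perp$, and for generic $c$ we have $L(c)=P+W(c)$, where $W(c)$ is self-dual in $V^\perp$.**

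For generic $c$, dualizing $L(c)\subseteq A$ gives $P\subseteq L(c)$. Since $Z$ is closed, $p\sim b$ for all $p\in P$ and $b\in A$. By (Z3), it follows that $L(a)\subseteq L(a+p)$ for all $a\in E$ and $p\in P$.

Fix $p_0$ in the relative interior of $P$. For almost every $a\in A$, all the points $a+kp_0$ with $k=0,1,2,\dots$ are generic. Take such an $a$ and any $v\in V$. For large $k$ we have $kp_0-v\in P$, so
$$L(a+v)\subseteq L(a+kp_0)=L(a).$$
The equality holds because the two cones are nested and self-dual.

Now let $c$ be generic. By the symmetry of $\sim$, the last display says that $a+v\in L(c)$ implies $a\in L(c)$. Thus almost every point of $A\cap(L(c)+V)$ lies in $L(c)$. The former set is convex with nonempty interior and the latter is closed, so they are equal.

Since $A=P^*=(A\cap V)+V^\perp$, we obtain
$$L(c)=(A\cap V)+W(c),$$
where $W(c)$ is the projection of $L(c)$ onto $V^\perp$. This orthogonal sum is self-dual, so each summand is self-dual in its own subspace. The dual of $A\cap V$ in $V$ is $P$. Hence $A\cap V=P$.

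**Step 2: two cones on which the link is constant.** Fix a generic $c_0$, and put
$$W=W(c_0),\qquad L^+=P+W,\qquad L^-=P-W .$$
Both $L^+$ and $L^-$ are self-dual and lie in $A$. We claim that, for either choice of sign,
$$a,b\in L^\pm,\quad a\perp b,\quad c\in L^\mp\quad\Longrightarrow\quad(a,b,c)\in Z.\tag{5}$$

Let $c\in\operatorname{int}L^-$ be generic, and let $l\in W(c)$. Write $l=a-b$ with orthogonal $a,b\in W$. Then $(c_0,a,b)\in Z$ by (3), so $a\sim b$. Also $(c,a-b,0)\in Z$. Applying (4) with $y=b$ gives $\langle c,b\rangle\ge0$. But $-b\in L^-$ and $c$ is interior to this self-dual cone, so $b=0$.

Thus $W(c)\subseteq W$, and $L(c)=L^+$. By (3) and closedness, (5) holds with the upper signs. In particular, every generic $a\in L^+$ has $L(a)\supseteq L^-$, and hence $L(a)=L^-$. In the same way, this gives (5) with the lower signs.

Combining (4), (5) and self-duality, we get
$$b\sim b'\ \text{ and }\ b-y,\ b'-y\text{ are orthogonal vectors of }L^\pm\quad\Longrightarrow\quad y\in L^\mp.\tag{6}$$

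**Step 3: $L^+$ is an orthant.** Let $b,b'$ span distinct extreme rays of $L^+$. We show that $b\perp b'$. Each of them lies in $P$ or in $W$, and $P\perp W$, so there are two cases to consider.

*Suppose $b,b'\in P$.* Write $b-b'=a-a'$ with orthogonal $a,a'\in P$, and put $y=b-a=b'-a'$. Step 1 showed that $b\sim b'$, so (6) gives $y\in L^-\cap V=P$. Since $b=y+a$ and $b'=y+a'$ are extreme, $y$ lies on both rays. Thus $y=0$ and $b\perp b'$.

*Suppose $b,b'\in W$.* Take any $y\in M(b,0)$, and let $y_\perp$ be its component in $V^\perp$. We apply (5) and (Z2) twice.

- For every $c\in L^-$ we have $(c,b,0)\in Z$, so $\langle c,y\rangle\le0$. Hence $-y\in L^-$, and $y_\perp\in W$.
- For every $c\in L^+$ we have $(c,0,-b)\in Z$, so $b\in M(b,0)$ and $\langle c,y\rangle\le\langle c,b\rangle$. Hence $b-y\in L^+$, and $b-y_\perp\in W$.

By extremality, $y_\perp$ lies on the ray of $b$. The same argument applies to $b'$. Therefore the point $y=f(b,b',0)$, which lies in $M(b,0)\cap M(b',0)$, has $y_\perp=0$. This point is the projection of $b'$ onto $M(b,0)$, a set containing $b$. Thus
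$$0\ge\langle b'-y,b-y\rangle=\langle b,b'\rangle+|y|^2 .$$
Self-duality gives $\langle b,b'\rangle\ge0$, so $b\perp b'$.

It follows that $L^+$ is generated by an orthonormal basis $e_1,\dots,e_d$, each member of which lies in $P$ or in $W$.

**Step 4: identifying the rule.** Define a quota $\kappa$ for three agents by
$$(\kappa(e_j),\kappa(-e_j))=\begin{cases}(2,0)&\text{if }e_j\in P,\\(1,1)&\text{if }e_j\in W.\end{cases}$$
Then $A=P+V^\perp=\{a:\chi_a\le\kappa\}$.

Suppose $a\sim c$, and let $y$ be the coordinate-wise minimum of $a$ and $c$. Then $a-y$ and $c-y$ are orthogonal vectors of $L^+$. By (6), $\min(a_j,c_j)\le0$ whenever $e_j\in W$. Exchanging $L^+$ and $L^-$ reverses these axes and gives $\max(a_j,c_j)\ge0$. Since also $a,c\in A$, we have $\chi_a+\chi_c\le\kappa$.

Let $c\in A$ be generic with no zero coordinate. We have shown that $L(c)$ lies in the orthant $\{a:\chi_a\le\kappa-\chi_c\}$. Both cones are self-dual, so they coincide. By (3), $Z_c=Z(\kappa-\chi_c)$. Lemma 7(b) now gives $Z=Z(\kappa)$. ∎

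### 4.4 Proof of Theorem 2 for more agents

Let $n\ge4$, and assume the theorem for $n-1$ agents. Every generic link is then the zero set of an order-statistic rule. We align these rules using the identity $(Z_a)_c=(Z_c)_a$.

First,
$$(c,a,0^{n-2})\in Z\qquad\text{for all }c\in A_2,\ a\in A.\tag{7}$$
Indeed, $M(a,0^{n-2})$ contains $0$ and lies in the menu of two agents against zero reports, which is $-A_2^*$. So $0$ maximizes $\langle c,\cdot\rangle$ over it, and (Z2) applies.

Since $n\ge4$, the cone $A_2\subseteq A$ has nonempty interior. Fix a generic $c\in\operatorname{int}A_2$, and write $Z_c=Z(\lambda)$, where $\lambda$ is a quota on a frame $D$. By (7) and (Z3),
$$A=\{a:\chi_a\le\lambda\}.$$

Let $a\in A$ be generic with no zero coordinate in $D$. Write $Z_a=Z(\mu)$, where $\mu$ is a quota on a frame $D'$, and use $\chi'$ for signs in $D'$. Choose $c'\in A_2$ with no zero coordinate in either frame, and so close to $c$ that every nonzero coordinate of $c$ keeps its sign.

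By (7), $\chi'_{c'}\le\mu$. Hence $\mu-\chi'_{c'}$ and $\lambda-\chi_a$ are both quotas for $n-2\ge2$ agents, and
$$Z(\mu-\chi'_{c'})\subseteq Z(\mu-\chi'_c)=(Z_a)_c=(Z_c)_a=Z(\lambda-\chi_a).$$
By (Z1), these two quotas define the same rule. By Section 4.2,
$$D'=D\qquad\text{and}\qquad\mu=\lambda+\chi_{c'}-\chi_a .$$
This holds for every allowed $c'$. So $c$ has no zero coordinate, since otherwise $c'$ could take either sign there. In particular $\chi_{c'}=\chi_c$.

Thus $\kappa=\lambda+\chi_c$ is a quota for $n$ agents, and $Z_a=Z(\kappa-\chi_a)$ for almost every $a\in A$. Since $\chi_c\le\lambda$, the functions $\kappa$ and $\lambda$ vanish at the same points of $D$. Hence $A=\{a:\chi_a\le\kappa\}$. Lemma 7(b) gives $Z=Z(\kappa)$. ∎

**Remark.** The hypothesis $n\ge3$ is needed. For any self-dual cone $K$, Moreau's decomposition shows that $f(a,b)=b-\operatorname{proj}_K(b-a)$ is symmetric. It is the projection of $a$ onto $b-K$, so it is a rule. For the self-dual circular cone in $\mathbb R^3$, it is not an order-statistic rule. See [BLL, L1] for earlier work on cone projections and two-agent mechanisms.

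## 5. Proof of Theorem 1

Let $f$ be anonymous and strategyproof. We may assume that $R=\operatorname{AR}(f)$ is finite. Proposition 6 and Theorem 2 give an order-statistic rule $Q_{\mathcal B,k}$ with ratio at most $R$.

We finish with the reflection argument of [GH], in the form of [J, Lemma 8.4]. Reflecting coordinate $j$ replaces $k_j$ by $n+1-k_j$ and preserves the ratio. The median rank $\lceil n/2\rceil$ lies between these two ranks. So, at every profile $x$, the coordinate-wise median in the basis $\mathcal B$ lies in the box whose corners are the outcomes of the $2^d$ reflected rules.

Each corner has cost at most $R\min_z\operatorname{SC}(x,z)$. Since $\operatorname{SC}(x,\cdot)$ is convex, the median satisfies the same bound. Hence $R_{n,d}\le R$. ∎

**Remark.** The proof uses no numerical bound on $R_{n,d}$. It applies unchanged when the social cost is the $\ell_p$-norm of $(|x_i-y|)_i$, for any $1\le p\le\infty$.

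## 6. Proof of Theorem 3

**Proposition 8.** *Suppose that, for infinitely many $N$, there is a strategyproof mechanism $f_N$ for $N$ agents with ratio at most $R<\infty$. Then for every $m\ge2$ there is an anonymous strategyproof mechanism for $m$ agents with ratio at most $R$.*

This is the extraction principle of [J, Theorem 9.1]. We keep Jia's ideas of assigning agents at random and placing a few of them at the origin.

We use the following consequence of the bounded-differences inequality [McD]. If $\sigma$ is uniform in $\{1,\dots,m\}^N$ and $\mathcal E$ is a nonempty event, then
$$\Pr(\mathcal E)\cdot\Pr(\sigma\text{ has Hamming distance at least }t\text{ from }\mathcal E)\le e^{-t^2/N}.\tag{8}$$

*Proof.* By Proposition 6 and Lemma 5, we may assume that all menus of each $f_N$ are convex. Take limits along a free ultrafilter on the available values of $N$. An event holds *with high probability* if its probability has limit $1$.

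For $x\in E^m$, form the random profile $x^\sigma=(x_{\sigma(1)},\dots,x_{\sigma(N)})$. Let $Y_\varepsilon(x)$ be the random set of outcomes of $f_N$ obtainable by changing at most $\varepsilon N$ of these reports. Define the deterministic set
$$O(x)=\{y:\text{ for every }\varepsilon>0,\ \operatorname{dist}(y,Y_\varepsilon(x))<\varepsilon\text{ with high probability}\}.$$
It is closed and unchanged by permuting $x$. It is also convex: if two small coalitions reach two points, their union has a convex menu containing both.

**Cost.** Suppose that a coalition $S$ with $|S|\le\varepsilon N$ reaches $y$. It can do so by reporting $y$. Hence, for every $z$,
$$\sum_{i\notin S}|x_{\sigma(i)}-y|\le R\sum_{i\notin S}|x_{\sigma(i)}-z|+R\varepsilon N|y-z|.\tag{9}$$
Take $z=0$ and $\varepsilon\le\varepsilon_0=1/(2R+2)$. Then (9) places $Y_\varepsilon(x)$ in the closed ball $B_x$ of radius $2(R+1)\max_j|x_j|$ about the origin.

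Next, divide (9) by $N$, apply the law of large numbers, and let $\varepsilon\to0$. This gives
$$\operatorname{SC}(x,y)\le R\operatorname{SC}(x,z)\qquad(y\in O(x),\ z\in E).\tag{10}$$

**Concentration.** We claim that for every $\delta>0$ and all sufficiently small $\varepsilon>0$,
$$\text{with high probability, every point of }Y_\varepsilon(x)\text{ is within }\delta\text{ of }O(x).\tag{11}$$

Let $y\notin O(x)$. For some $\eta>0$, the event $\operatorname{dist}(y,Y_{2\eta}(x))<2\eta$ does not hold with high probability. This event contains the Hamming $\eta N$-neighbourhood of the event $\operatorname{dist}(y,Y_\eta(x))<\eta$. By (8), the latter event has limiting probability $0$. So, with high probability, $Y_\eta(x)$ misses the open ball of radius $\eta$ about $y$.

Finitely many such balls cover the compact set $\{y\in B_x:\operatorname{dist}(y,O(x))\ge\delta\}$, where the distance to the empty set is infinite. Any $\varepsilon$ smaller than $\varepsilon_0$ and all their radii satisfies (11). In particular, $O(x)$ is nonempty.

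**The mechanism.** Let $g(x)$ be the unique point of $O(x)$ nearest the origin. Then $g$ is anonymous, and $\operatorname{AR}(g)\le R$ by (10).

To prove strategyproofness, let $x,x'$ differ only in entry $j$. Fix $\delta>0$, and choose $\varepsilon\le\delta$ so that (11) holds with $2\varepsilon$ for both profiles. Choose $N$ and $\sigma$ for which these two events occur and, in addition,
$$\operatorname{dist}(g(x),Y_\varepsilon(x))<\varepsilon,\qquad\operatorname{dist}(g(x'),Y_\varepsilon(x'))<\varepsilon .$$
Let $S$ be the union of two coalitions witnessing these inequalities. Replace the reports of $S$ by $0$ in both $x^\sigma$ and $(x')^\sigma$, and call the resulting outcomes $y$ and $y'$.

Lemma 4(a) gives $|y|\le|g(x)|+\delta$, while (11) gives $\operatorname{dist}(y,O(x))\le\delta$. Hence $y\to g(x)$ as $\delta\to0$. Likewise $y'\to g(x')$.

The two modified profiles differ only at agents who report $x_j$ in the first. So Lemma 4(a) also gives $|x_j-y|\le|x_j-y'|$. Letting $\delta\to0$ shows that $g$ is strategyproof. ∎

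*Proof of Theorem 3.* Put $C_d=\sup_{m\ge2}R_{m,d}$. Clearly $a_{n,d}\le R_{n,d}\le C_d$. Duplicating both reports of a two-agent profile shows that $R_{2,d}\le R_{4,d}$, so $C_d=\sup_{m\ge3}R_{m,d}$.

If $\liminf_n a_{n,d}<C_d$, choose $R$ and $m\ge3$ with $\liminf_n a_{n,d}<R<R_{m,d}$. Proposition 8 gives an anonymous strategyproof mechanism for $m$ agents with ratio at most $R$. This contradicts Theorem 1. ∎

As in [J], Theorem 3 and the result of [GJ] show that $\sqrt{6\sqrt3-8}$ is the best deterministic strategyproof guarantee that holds for all populations and dimensions.

## References

[BLL] G. Bordes, G. Laffond and M. Le Breton. Euclidean preferences, option sets and strategyproofness. *SERIEs* 2 (2011), 469–483.

[F] M. K. Fort, Jr. Points of continuity of semi-continuous functions. *Publicationes Mathematicae Debrecen* 2 (1951), 100–102.

[GH] S. Goel and W. Hann-Caruthers. Optimality of the coordinate-wise median mechanism for strategyproof facility location in two dimensions. *Social Choice and Welfare* 61 (2023), 11–34.

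[GJ] N. Gravin and J. Jia. Approximation guarantees of median mechanism in $\mathbb R^d$. *Proceedings of STOC 2025*, 495–506.

[J] J. Jia. Strategyproof aggregation in Euclidean spaces: rigidity and median optimality. arXiv:2609.19394 (2026).

[KR] K. H. Kim and F. W. Roush. Nonmanipulability in two dimensions. *Mathematical Social Sciences* 8 (1984), 29–43.

[L1] J. Lin. Nearly complete characterization of 2-agent deterministic strategyproof mechanisms for single facility location in $L_p$ space. *Proceedings of COCOA 2020*, 411–425.

[L2] J. Lin. Optimality and impossibility in multidimensional strategyproof facility location. arXiv:2610.36613 (2026).

[McD] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.

[Mor] J.-J. Moreau. Décomposition orthogonale d'un espace hilbertien selon deux cônes mutuellement polaires. *C. R. Acad. Sci. Paris* 255 (1962), 238–240.

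[Mou] H. Moulin. On strategy-proofness and single peakedness. *Public Choice* 35 (1980), 437–455.

[PSS] H. Peters, H. van der Stel and T. Storcken. Range convexity, continuity, and strategy-proofness of voting schemes. *Zeitschrift für Operations Research* 38 (1993), 213–229.

[R] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.
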